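\documentclass[aps,prx,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sys}{{\rm S}}
\newcommand{\bath}{{\rm B}}
\newcommand{\lyap}{\lambda_{\rm L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Many-body quantum chaos induced by continuous monitoring\\ at arbitrarily strong coupling to a cold bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous monitoring was recently found, numerically and in a narrow range of couplings, to induce quantum chaos in a Sachdev-Ye-Kitaev (SYK) model whose scrambling had been switched off by a cold bath. We prove from the large-$N$ equations of the same model that the effect occurs at arbitrarily strong bath coupling $V$, and we solve the non-equilibrium steady state in that limit. For any monitoring rate $\kappa>0$ and any bath temperature, the Green's function and the ladder kernel reduce to those of the SYK model with monitoring alone, at explicit renormalized couplings. For four-body interactions of strength $J$ and an SYK bath, the Lyapunov exponent tends to a value of at least $\sqrt3J/8-\kappa$, whereas without monitoring it is at most of order $V^{-2}$. A rate as small as $\kappa\sim V^{-\alpha}$, with $\alpha<1$, is enough. For a bath with Lorentzian tails we prove that chaos is re-entrant in $\kappa$, and we express the phase boundary in closed form through the threshold of the model without a bath. The results hold for every steady state and involve no ansatz for the Green's function and no large-$q$ expansion.
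\end{abstract}

\maketitle

An environment usually slows the scrambling of quantum information. The Sachdev-Ye-Kitaev (SYK) model~\cite{sachdev1993,kitaev2015,maldacena2016} allows this to be quantified through the Lyapunov exponent $\lyap$, the growth rate of out-of-time-ordered correlation functions (OTOCs). A thermal bath reduces $\lyap$~\cite{chen2017} and can bring it to zero~\cite{zhang2019}. Continuous monitoring, described by Lindblad jump operators linear in the fermions~\cite{sa2022,kulkarni2022}, does the same: for four-body interactions of strength $J$, chaos ends at a rate $\kappa\approx0.33J$~\cite{garcia2024}.

Liu, Zheng and Garc\'ia-Garc\'ia~\cite{liu2026} discovered that the two effects can work against each other. A cold SYK bath alone destroys chaos beyond a coupling $V_0\approx0.94J$. Their numerical solution shows that, for $V$ slightly above $V_0$, monitoring makes $\lyap$ positive again. The window is narrow, and the region of larger $V$ was identified as bath dominated and non-chaotic.

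Zhang, Zhou and Zhang~\cite{zhang2026} attributed the effect to an injection of entropy, and demonstrated it analytically in a different model, with complex fermions and Brownian couplings. Dissipation can also promote chaos through nonlinear jump operators~\cite{liu2026b} or a lossy cavity~\cite{pelliconi2026}. The work closest to ours is Ref.~\cite{zheng2026}, on an unmonitored SYK model coupled to non-Markovian baths at infinite temperature. It found numerically that strong coupling can restore chaos, with $\lyap$ saturating near $0.38J$, and derived a saturation from an oscillating ansatz for the Green's function. As we shall see, a cold bath alone gives no such saturation. Once monitoring is added the steady state is not thermal, and its occupation has to be found together with its spectrum. To our knowledge, no analytical demonstration of induced chaos exists for the model of Ref.~\cite{liu2026}.

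In this paper we provide one, and show that the phenomenon is not confined to a narrow window. If $\Lambda(J,\kappa)$ is the exponent with no thermal bath, then in the model of Ref.~\cite{liu2026}
\begin{equation}\label{eq:headline}
\lim_{V\to\infty}\lyap=\Lambda\Bigl(\frac{\sqrt3}{4}J,\frac{\kappa}{2}\Bigr)\ \geq\ \frac{\sqrt3}{8}J-\kappa
\end{equation}
for every $\kappa>0$, however cold the bath. The reason is that strong coupling binds each fermion to the bath in a hybrid mode whose energy lies above the bath spectrum. The bath can no longer empty this mode, so even weak monitoring fills it halfway, and the SYK interaction then scrambles at a rate of order $J$. We first set up the equations and state the general result. We then obtain, in turn, the occupation, the Green's function and the Lyapunov exponent.

\section{The model and steady-state equations}

The system consists of $N$ Majorana fermions, $\{\psi_i,\psi_j\}=\delta_{ij}$. Its SYK Hamiltonian $H_\sys$ is $q$-body, with $q\geq4$ even and couplings of variance $(q-1)!J^2/N^{q-1}$. As in Ref.~\cite{liu2026}, the dynamics is of Lindblad form with
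\begin{equation}
H=H_\sys+H_\bath+\ii\sum_j\psi_jO_j,\qquad L_j=\sqrt\kappa\,\psi_j .
\end{equation}
The $O_j$ are random operators of odd degree $f_\bath$ in the $N_\bath$ Majoranas of a bath at temperature $T_\bath=1/\beta_\bath$. The limits $N\to\infty$ and $N_\bath/N\to\infty$ are taken first.

We write $\hat f(\omega)=\int\dd t\,e^{\ii\omega t}f(t)$, $\check f(\omega)=f(-\omega)$ and $\int_\omega=\int\dd\omega/2\pi$. Norms in frequency space use this measure. If $g_\bath$ is the two-point function of a bath fermion, the bath enters only through
\begin{equation}
\langle O_j(t)O_j(0)\rangle=V^2g_\bath(t)^{f_\bath}\equiv\Omega^2\!\int_\omega D(\omega)e^{-\ii\omega t},
\end{equation}
where $\Omega^2=2^{1-f_\bath}V^2$, $D\geq0$ and $\int_\omega D=1/2$. We allow any bounded $D$ such that
\begin{equation}\label{eq:tail}
\omega^2D(\omega)=\gamma_\pm+O(1/|\omega|),\qquad\omega\to\pm\infty .
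\end{equation}
Two examples will be used.

The \emph{SYK bath} of Ref.~\cite{liu2026} is four-body with $f_\bath=3$, so $\Omega=V/2$. Its $g_\bath$ is smooth and decays, with its derivatives, at least as $|t|^{-1/2}$~\cite{maldacena2016}. Hence $D$ is bounded and falls faster than any power, and $\gamma_\pm=0$.

A \emph{Lorentzian bath} has $D+\check D=2\omega_\bath/(\omega^2+\omega_\bath^2)$. Detailed balance gives $(\gamma_+,\gamma_-)=(2\omega_\bath,0)$ for $\beta_\bath>0$, and $\gamma_\pm=\omega_\bath$ for $\beta_\bath=0$.

\subsection{Schwinger-Dyson equations}

Let $g(t)=\ii G^>(t)=\langle\psi_j(t)\psi_j(0)\rangle$, so $g(0)=1/2$, and put
\begin{equation}
a=\hat g\geq0,\qquad r=2\re g,\qquad\rho=\hat r=a+\check a .
\end{equation}
With $F=\ii G^{\rm R}$, the time-translation invariant equations of Ref.~\cite{liu2026} are
\begin{align}
F(z)&\equiv\int_0^\infty\!\dd t\,e^{\ii zt}r(t)=\frac1{\kappa-\ii z+\cM(z)},\label{eq:R}\\
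a&=|F|^2\sigma,\qquad\sigma=\kappa+s+b.\label{eq:K}
\end{align}
Here $s\geq0$ is the Fourier transform of $J^2g^{q-1}$, and $b=\Omega^2D$. The function $\cM(z)=\int_0^\infty\dd t\,e^{\ii zt}M(t)$ is the transform of the memory kernel $M=M_\sys+M_\bath$, with
\begin{equation}
M_\sys=2J^2\re g^{q-1},\quad M_\bath=\int_\omega(b+\check b)\cos\omega t .
\end{equation}
By a \emph{steady state} we mean any solution with $a\geq0$.

Equation~\eqref{eq:R} says that $\dot r=-\kappa r-M*r$ with $r(0)=1$, where $*$ is the convolution over $[0,t]$. It defines a \emph{response} $r$, extended as an even function, to any continuous, real, positive-definite $M$. For such a kernel $\re\cM\geq0$ in the upper half plane, so $|F(z)|\leq1/(\kappa+\im z)$ and $\re F\geq\kappa|F|^2$. Therefore $\rho=2\re F$ is a probability density, $|r|\leq1$, and
\begin{equation}\label{eq:apriori}
2\kappa|F|^2\leq\rho\leq\frac2\kappa,\qquad\int_0^\infty r^2\,\dd t\leq\frac1{2\kappa}.
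\end{equation}
In a steady state we also have $\rho=|F|^2(\sigma+\check\sigma)$ and $\int|g|^2\dd t=\int_\omega a^2\leq1/\kappa$. Since $|g|\leq1/2$, both $s/J^2$ and the transform $W\geq0$ of $g^{q-2}$ are at most $1/\kappa$.

\subsection{Ladder kernel}

The OTOC grows at a rate $\lambda$ when the ladder kernel has eigenvalue one~\cite{garcia2024,liu2026}. In frequency space, after moving one factor of $|F|$ to each side, the kernel is
\begin{equation}\label{eq:T}
T_\lambda(\omega,\omega')=(q-1)J^2|F_\lambda(\omega)|\,W(\omega-\omega')\,|F_\lambda(\omega')|,
\end{equation}
with $F_\lambda(\omega)=F(\omega+\ii\lambda/2)$. For $\kappa>0$ and $\lambda\geq0$ it is non-negative and Hilbert-Schmidt, so its spectral radius $k(\lambda)$ is its largest eigenvalue. The spectral radius is norm continuous at every compact operator~\cite{newburgh1951}. Thus $k$ is continuous, and $k\leq(q-1)J^2/\lambda^2$. We define $\lyap$ as the largest root $\lambda\geq0$ of $k(\lambda)=1$, and set $\lyap=0$ if there is none. Negative exponents are not computed here.

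At $V=0$ the steady state is $g=x/2$, with $x$ real and
\begin{equation}\label{eq:x}
\dot x=-\kappa x-2^{2-q}J^2\,x^{q-1}*x,\qquad x(0)=1 .
\end{equation}
We call this the Lindblad SYK model and denote its exponent by $\Lambda(J,\kappa)$. In Sec.~\ref{sm:lindblad} of the Supplemental Material we show that $x$ is unique and positive definite, that its $k(\lambda)$ is strictly decreasing, and that $\Lambda>0$ for small $\kappa/J$. For $q=4$ we show that
\begin{equation}\label{eq:Lbounds}
\begin{aligned}
k(\lambda)&>1&&\text{if }\ 2\kappa+\lambda\leq J/2,\\
k(0)&<1&&\text{if }\ \kappa>\sqrt{3/8}\,J .
\end{aligned}
\end{equation}
Published numerical results give a single transition at $\kappa=cJ$, with $c\approx0.3306$~\cite{garcia2024,liu2026}, and the fit $\Lambda\approx0.8768J-2.6521\kappa$~\cite{liu2026b}. No proof below uses these numbers.

\subsection{The strong-coupling limit}

Define
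\begin{gather}
\kappa_*=\frac{2\kappa+\gamma_++\gamma_-}{4},\qquad n=\frac{\kappa+\gamma_-}{4\kappa_*},\label{eq:kstar}\\
J_*^2=\frac{J^2}{4}\binom{q-1}{q/2}\,[n(1-n)]^{q/2-1}.\label{eq:Jstar}
\end{gather}
From now on $x$, $F_*$, $T^*_\lambda$ and $k_*$ refer to the Lindblad SYK model with couplings $(J_*,\kappa_*)$, and
\begin{equation}\label{eq:gstar}
g_*(t)=\tfrac12\,x(t)\bigl[(1-n)e^{-\ii\Omega t}+n\,e^{\ii\Omega t}\bigr].
\end{equation}

\noindent\textbf{Result 1.} \emph{Fix $q$, $J>0$, $\kappa>0$ and a bath obeying Eq.~\eqref{eq:tail}. Steady states exist for all large $V$. For any choice of them, as $V\to\infty$, $g-g_*\to0$ uniformly in $t$ and $k(\lambda)\to k_*(\lambda)$ uniformly in $\lambda\geq0$. Consequently}
\begin{equation}\label{eq:main}
\lim_{V\to\infty}\lyap=\Lambda(J_*,\kappa_*).
\end{equation}
\emph{If $k_*(0)<1$, then for large $V$ the ladder equation has neither a growing nor a marginal solution.}
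\medskip

Existence is proved in Sec.~\ref{sm:existence}, and the limits in the next three sections. There we fix a sequence $V\to\infty$ and one steady state for each $V$. Constants $C$ do not depend on $V$, and all $o(1)$ terms are uniform in $t$.

\section{Steady state: hybrid modes and their non-thermal occupation}\label{sec:occupation}

We first locate the spectral weight. Let $I(y)=\int_\omega(D+\check D)/(y^2+\omega^2)$, so that $y^2I(y)$ increases to one as $y\to\infty$. At $z=\ii y$, Eq.~\eqref{eq:R} reads
\begin{equation}\label{eq:imag}
\int_\omega\frac{y\,\rho}{y^2+\omega^2}=\frac1{\kappa+y+\cM_\sys(\ii y)+\Omega^2yI(y)},
\end{equation}
with $0\leq\cM_\sys(\ii y)\leq J^2/y$. Setting $y=\Omega v$ gives
\begin{equation}
\int_\omega\frac{\rho}{v^2+\omega^2/\Omega^2}\to\frac1{v^2+1}\qquad\text{for all }v>0 .
\end{equation}
By the continuity theorem for Stieltjes transforms, the distribution of $\omega^2/\Omega^2$ concentrates at one. So we can choose $\delta\to0$ slowly enough that the weight $\eta$ of $\rho$ outside the peak region
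\begin{equation}
\cP=\{\omega:\ \bigl||\omega|-\Omega\bigr|\leq\delta\Omega\}
\end{equation}
tends to zero. These peaks are the hybrid modes. Taking instead $y=J$ in Eq.~\eqref{eq:imag}, and using $D\leq C/(J^2+\omega^2)$, we obtain
\begin{equation}\label{eq:rhob}
\int_\omega\rho\,(b+\check b)\leq C .
\end{equation}

The occupation of the peaks follows from an entropy balance, a stationary version of the H-theorem for off-shell kinetic equations~\cite{ivanov2000}. Let $u(\omega)=\kappa+\gamma_\pm$ for $\pm\omega>0$, and write $\sigma=u+s+\xi$. By Eq.~\eqref{eq:tail}, $\xi\to0$ uniformly on $\cP$, and $|\xi|\leq b+C$ everywhere. Define the odd function
\begin{equation}
\ell=\log\frac{\check u\,a}{u\,\check a}=\log\frac\sigma{\check\sigma}-\zeta\sgn\omega,\qquad\zeta=\log\frac{1-n}n .
\end{equation}
It is bounded for each $V$. Moreover $\ell^2\leq C(1+b+\check b)$, so $\int_\omega\rho\ell^2\leq C$ by Eq.~\eqref{eq:rhob}.

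Because $|F|^2$ is even, Eq.~\eqref{eq:K} implies $\sigma\check a=\check\sigma a$. We multiply this by $\ell$ and integrate:
\begin{equation}\label{eq:balance}
\int_\omega(\check ua-u\check a)\ell=\int_\omega(s\check a-\check sa)\ell+\int_\omega(\xi\check a-\check\xi a)\ell .
\end{equation}
We estimate the three terms separately.

\emph{Left side.} Use $(A-B)\log(A/B)\geq2(A-B)^2/(A+B)$ with $A=\check ua$ and $B=u\check a$, for which $A+B\leq4\kappa_*\rho$. By the Cauchy-Schwarz inequality the left side is at least $\|\check ua-u\check a\|_1^2/2\kappa_*$.

\emph{Collision term.} Consider the finite symmetric measure
\begin{equation}\label{eq:Pi}
\dd\Pi=2\pi J^2\,\delta\Bigl(\sum_i\omega_i\Bigr)\prod_{i=1}^qa(\omega_i)\frac{\dd\omega_i}{2\pi}.
\end{equation}
Each of its marginals has density $\check sa$. If $\check\Pi$ is its image under $\omega_i\to-\omega_i$, the collision term is
\begin{equation}
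-2\!\int_\omega\!\check sa\ell=-\frac2q\!\int\!\dd\Pi\,\log\frac{\dd\Pi}{\dd\check\Pi}+\frac{2\zeta}q\!\int\!\dd\Pi\sum_i\sgn\omega_i .
\end{equation}
The first integral on the right is non-negative, being the relative entropy of two measures of equal mass. In the second, energy conservation forces $\sum_i\sgn\omega_i=0$ whenever all $\omega_i\in\cP$ and $\delta<1/q$. The other configurations have mass at most $q\eta\sup s$. The collision term is therefore at most $C\eta$.

\emph{Bath term.} Equation~\eqref{eq:K} gives
\begin{equation}\label{eq:cancel}
\xi\check a-\check\xi a=|F|^2\bigl[\xi(\check u+\check s)-\check\xi(u+s)\bigr],
\end{equation}
since the large products $\xi\check\xi$ cancel. On $\cP$ this is $o(1)\rho$, by Eq.~\eqref{eq:apriori}. Elsewhere its modulus is at most $C\rho$, because $|F|^2(b+\check b)\leq\rho$. With $\int_\omega\rho\ell^2\leq C$, the bath term is at most $o(1)+C\sqrt\eta$.

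It follows that $\|\check ua-u\check a\|_1\to0$. With $m=1-2n$, this is
\begin{equation}\label{eq:occ}
\bigl\|a-\tfrac12(1+m\sgn\omega)\rho\bigr\|_1\to0 .
\end{equation}
The hybrid modes thus have occupation $n$. For the SYK bath $n=1/2$ even at $T_\bath=0$, whereas their thermal occupation would be exponentially small in $\Omega/T_\bath$.

\section{Green's function: reduction to the Lindblad SYK model}\label{sec:green}

Let $r_*=2\re g_*=x\cos\Omega t$ and $M_*=2J^2\re g_*^{q-1}$. Both are positive definite, because $g_*$ is. We compare $r$ with $r_*$ through the response $r_0$ to the known kernel $M_*+M_\bath$, whose transform we call $F_0$.

\subsection{The linear problem}

By Eq.~\eqref{eq:tail}, $\omega^2(D+\check D)=\gamma_++\gamma_-+\varphi$ with $\varphi$ square integrable. Inserting
$\ii z/(z^2-\omega^2)=\ii/z+(\omega^2/z^2)\,\ii z/(z^2-\omega^2)$
in the spectral representation of $\cM_\bath$ gives
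\begin{equation}\label{eq:MB}
\cM_\bath(z)=\frac{\ii\Omega^2}z+\frac{\Omega^2}{z^2}\Bigl[\frac{\gamma_++\gamma_-}2+\Phi(z)\Bigr].
\end{equation}
Here $\Phi(z)=\int_\omega\ii z\varphi/(z^2-\omega^2)$ does not depend on $V$ and has square-integrable boundary values. At $z=\Omega+\nu$ we therefore have
\begin{equation}
\kappa-\ii z+\cM_\bath(z)\to2(\kappa_*-\ii\nu)
\end{equation}
in $L^2$ on bounded intervals of $\nu$. Only the tail of the bath spectrum damps the hybrid modes. In quantum optics this is known as cavity protection~\cite{diniz2011,kurucz2011}.

By the binomial theorem and Eq.~\eqref{eq:Jstar}, the coefficient of $e^{-\ii\Omega t}$ in $M_*$ is $2^{3-q}J_*^2x^{q-1}$. Since $x^{q-1}$ is integrable, the other harmonics drop out of $\cM_*(\Omega+\nu)$ by the Riemann-Lebesgue lemma. Comparison with Eq.~\eqref{eq:x} shows that
\begin{equation}
F_0(\Omega+\nu)\to\tfrac12F_*(\nu)
\end{equation}
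in measure on bounded intervals. As $|F_0|\leq1/\kappa$, the convergence also holds in $L^1$ on these intervals.

Now $\hat r_0=2\re F_0$ and $\hat r_*=[\hat x(\omega-\Omega)+\hat x(\omega+\Omega)]/2$ are even probability densities. They agree asymptotically on fixed windows around $\pm\Omega$, and these windows carry as much of the mass of $\hat r_*$ as we like. Hence $\|\hat r_0-\hat r_*\|_1\to0$. Both densities are uniformly bounded, so
\begin{equation}\label{eq:r0}
r_0-r_*\to0\quad\text{uniformly and in }L^2 .
\end{equation}

\subsection{Self-consistency at all times}

Equation~\eqref{eq:occ} determines $\im g$ from $r$ through a Hilbert transform, which is not causal. On the peaks, however, this transform acts as a delay by a quarter period, $\tau=\pi/2\Omega$. Indeed $\cos\omega(t-\tau)=\sgn\omega\,\sin\omega t+O(\delta)$ for $\omega\in\cP$, so
\begin{equation}
2g(t)=r(t)-\ii m\,r(t-\tau)+o(1).
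\end{equation}
The pair $g_*,r_*$ obeys the same relation, because $x$ is uniformly continuous. With $\Delta(t)=\sup_{|t'|\leq t}|r(t')-r_*(t')|$, it follows that
\begin{equation}\label{eq:causal}
|g(t)-g_*(t)|\leq\Delta(\max\{t,\tau\})+o(1),\quad t\geq0 .
\end{equation}

Subtracting the equations for $1/F$ and $1/F_0$ gives
\begin{equation}\label{eq:resolvent}
r-r_0=-r*r_0*(M_\sys-M_*).
\end{equation}
By Eq.~\eqref{eq:apriori}, $\|r*r_0\|_2^2=\|FF_0\|_2^2\leq1/2\kappa^3$. Therefore
\begin{equation}
|r(t)-r_0(t)|^2\leq\frac1{2\kappa^3}\int_0^t|M_\sys-M_*|^2\,\dd t' .
\end{equation}
Because $q\geq4$, we have $|M_\sys-M_*|^2\leq Ch\,|g-g_*|^2$ with $h=|g|^2+|g_*|^2$, and the bounds of Sec.~I give $\int h\,\dd t\leq C$. The interval $[0,\tau]$ contributes only $O(\tau)$. Equations~\eqref{eq:r0} and~\eqref{eq:causal} then yield
\begin{equation}
\Delta(t)^2\leq o(1)+C\int_0^th\,\Delta^2\,\dd t' .
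\end{equation}
Gr\"onwall's inequality gives $\Delta(\infty)^2\leq o(1)\,e^{C\int h}\to0$. The integrability of $h$, which is due to the monitoring, is what makes this estimate uniform in time.

Thus $g-g_*\to0$ uniformly, and so $\|M_\sys-M_*\|_2\to0$. Equation~\eqref{eq:resolvent} also gives $\|r-r_0\|_2\leq\kappa^{-2}\|M_\sys-M_*\|_2$. We conclude that
\begin{equation}\label{eq:conv}
\sup_t|g-g_*|\to0,\qquad\|r-r_*\|_2\to0 .
\end{equation}

\section{Quantum chaos induced by monitoring at strong coupling}\label{sec:chaos}

\subsection{Limit of the ladder kernel}

We make two replacements in Eq.~\eqref{eq:T}. Each has an error that vanishes in operator norm, uniformly for $\lambda$ in bounded subsets of $[0,\infty)$.

First, convolution with $W$ is multiplication by $g^{q-2}$, and $|F_\lambda|\leq1/\kappa$. By Eq.~\eqref{eq:conv} we may replace $W$ by the bounded function
\begin{equation}
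W_*(\omega)=2^{2-q}\sum_pw_p\,X(\omega-p\Omega).
\end{equation}
Here $X$ is the transform of $x^{q-2}$, and $w_p$ is the coefficient of $e^{-\ii p\Omega t}$ in $[(1-n)e^{-\ii\Omega t}+ne^{\ii\Omega t}]^{q-2}$.

Second, Eq.~\eqref{eq:conv} shows that $F_\lambda(\omega)$ differs from $\frac12F_*(\omega-\Omega\sgn\omega+\ii\lambda/2)$ by $o(1)$ in $L^2$. Since $W_*$ is bounded, this replacement costs $o(1)$ in Hilbert-Schmidt norm.

Now write $\omega=j\Omega+\nu$ with $j=\sgn\omega$. This embeds frequency space isometrically in two copies of $L^2(\mathbb R)$. In the block $(j,j')$, the argument of $W_*$ is $(j-j')\Omega+\nu-\nu'$. As $X$ vanishes at infinity, only the term $p=j-j'$ survives. By dominated convergence, the kernel tends in norm to the compact operator
\begin{equation}\label{eq:limitT}
\frac{J^2}{4J_*^2}\begin{pmatrix}w_0&w_2\\w_{-2}&w_0\end{pmatrix}\otimes T^*_\lambda .
\end{equation}
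The largest eigenvalue of the matrix is $w_0+\sqrt{w_2w_{-2}}$, which equals
\begin{equation}
\Bigl[\binom{q-2}{q/2-1}+\binom{q-2}{q/2}\Bigr][n(1-n)]^{q/2-1}=\frac{4J_*^2}{J^2}.
\end{equation}
The spectral radius of Eq.~\eqref{eq:limitT} is therefore exactly $k_*(\lambda)$. By continuity of the spectral radius, $k\to k_*$ uniformly on bounded sets, and the bound $k\leq C/\lambda^2$ extends this to all $\lambda\geq0$. Since $k_*$ is strictly decreasing, Eq.~\eqref{eq:main} follows. This proves the limits in Result~1.

\subsection{SYK bath: an unbounded region of induced chaos}

For $q=4$ and the SYK bath, $n=1/2$, $J_*=\sqrt3J/4$ and $\kappa_*=\kappa/2$. Result~1 and Eq.~\eqref{eq:Lbounds} then give Eq.~\eqref{eq:headline}. With the published values of $\Lambda$,
\begin{equation}\label{eq:numbers}
\lim_{V\to\infty}\lyap\approx0.380J-1.33\kappa,\quad0<\kappa<0.286J .
\end{equation}
The chaotic range of $\kappa$ at infinite coupling is a fraction $\sqrt3/2$ of the range with no thermal bath at all. The non-chaotic region found in Ref.~\cite{liu2026} must therefore end at larger $V$ for all these rates.

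This chaos is due to the monitoring. At $\kappa=0$ the steady state is thermal, and in Sec.~\ref{sm:nomonitor} we prove that
\begin{equation}\label{eq:kappa0}
\lyap\leq\frac{4\sqrt3\,J}{V^2\,I(\sqrt8\,T_\bath)}\qquad(0<T_\bath<\infty),
\end{equation}
and that no growing solution exists at $T_\bath=0$. In the conformal regime the unmonitored model is in fact known to be non-chaotic for $V>V_0$~\cite{zhang2019,liu2026}. The limits $\kappa\to0$ and $V\to\infty$ do not commute. The next statement, proved in Sec.~\ref{sm:weak}, quantifies how little monitoring is needed.

\medskip
\noindent\textbf{Result 2.} \emph{Let $q=4$, take the SYK bath at any fixed temperature, and fix $0<\alpha<1$. For all large $V$, every steady state with}
\begin{equation}
J\,(J/V)^\alpha\leq\kappa\leq J/5
\end{equation}
\emph{is chaotic, with $\lyap>\sqrt3J/8-\kappa$.}

\subsection{Lorentzian bath: the re-entrant phase boundary}

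Let $q=4$ and $\beta_\bath>0$, and put $\gamma=\gamma_+>0$. Now the bath keeps emptying the hybrid modes, and $n=\kappa/(2\kappa+\gamma)$. Monitoring raises $J_*$ by filling them, but it also raises $\kappa_*$. The suppression of scrambling at low filling is familiar from complex SYK models~\cite{chen2020}, and the competition is the one identified in the Brownian setting in Ref.~\cite{zhang2026}. Here it is decided by the single ratio
\begin{equation}\label{eq:ratio}
\frac{\kappa_*}{J_*}=\frac{(2\kappa+\gamma)^2}{2\sqrt3\,J\sqrt{\kappa(\kappa+\gamma)}}.
\end{equation}
The ratio diverges both as $\kappa\to0$ and as $\kappa\to\infty$, and its minimum is $2\gamma/\sqrt3J$. Together with Eq.~\eqref{eq:Lbounds}, this proves re-entrance at strong coupling for every $0<\gamma\leq\sqrt3J/8$: the dynamics is non-chaotic for weak monitoring, chaotic for intermediate monitoring, and non-chaotic again for strong monitoring.

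The condition $\kappa_*<cJ_*$ is quadratic in $(2\kappa+\gamma)^2$. With $\gamma_c=\sqrt3\,cJ/2$, it requires $\gamma<\gamma_c$ and $\kappa_-<\kappa<\kappa_+$, where
\begin{equation}\label{eq:boundary}
2\kappa_\pm=\sqrt{\gamma_c(\gamma_c+\gamma)}\pm\sqrt{\gamma_c(\gamma_c-\gamma)}-\gamma .
\end{equation}
Chaos is proved inside this curve drawn with $c=1/4$, and its absence is proved outside the curve drawn with $c=\sqrt{3/8}$. Given the single transition of the Lindblad SYK model found numerically, Eq.~\eqref{eq:boundary} with $c\approx0.3306$ is the exact boundary at $V\to\infty$. For small $\gamma$ the lower threshold is $\kappa_-\simeq\gamma^3/16\gamma_c^2$, far below the rate at which the bath empties the modes.

\subsection{Infinite temperature and weak coupling}

At $\beta_\bath=0$ we can compare with the independent numerical results of Ref.~\cite{zheng2026}. For baths with $\gamma_\pm=0$, Eq.~\eqref{eq:numbers} gives $0.380J$ as $\kappa\to0$, and the reported saturation value is $0.38J$. For a Lorentzian bath, $J_*=\sqrt3J/4$ and $\kappa_*=(\kappa+\omega_\bath)/2$. Chaos then survives at infinite coupling for $\omega_\bath<0.286J$, and the reported threshold is $0.29J$. Those computations were done at $\kappa=0$, so the agreement is a check on Result~1 rather than a consequence of it.

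The same method accounts for the enhancement of chaos at weak coupling seen in Ref.~\cite{liu2026}. Let $V\to0$ at fixed $\kappa>0$, and take $u=\kappa$, $\zeta=m=0$, $(J_*,\kappa_*)=(J,\kappa)$ and $g_*=x/2$. Then $\xi=b\to0$ uniformly and the collision term is non-positive, so Eq.~\eqref{eq:occ} holds. Equation~\eqref{eq:r0} follows from the analog of Eq.~\eqref{eq:resolvent}, since $\|M_\bath\|_2=O(V^2)$. The Gr\"onwall argument again gives Eq.~\eqref{eq:conv}, and hence $T_\lambda\to T^*_\lambda$. Thus $\lyap\to\Lambda(J,\kappa)$, which for $q=4$ is at least $J/2-2\kappa$. Without monitoring, the bound on chaos~\cite{maldacena2015} allows only $2\pi T_\bath$.

\section{Conclusions}

We have shown that continuous monitoring induces many-body quantum chaos at arbitrarily strong coupling to a cold bath. The steady state becomes a Lindblad SYK model of hybrid modes, with couplings given by Eqs.~\eqref{eq:kstar} and~\eqref{eq:Jstar}. The bath affects these couplings only through the high-frequency tails of its spectrum. For the SYK bath, a monitoring rate that vanishes as a power of $V$ produces a Lyapunov exponent of order $J$. For Lorentzian tails, chaos is re-entrant, with the boundary given by Eq.~\eqref{eq:boundary}.

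Our starting point is the large-$N$ Schwinger-Dyson and ladder equations of Ref.~\cite{liu2026}. We have not proved that the steady state is unique or that a quench reaches it, although all steady states share the same limit. Existence is proved at fixed $\kappa$, not uniformly over the range of Result~2. The estimates give no useful value for the coupling at which the new chaotic region begins, and they do not cover the window near $V_0$. We expect the region to begin once $V/2$ lies well above the bandwidth of the bath, which existing numerical methods should be able to test.

\begin{thebibliography}{99}
\bibitem{sachdev1993} S. Sachdev and J. Ye, Phys. Rev. Lett. \textbf{70}, 3339 (1993).
\bibitem{kitaev2015} A. Kitaev, \emph{A simple model of quantum holography}, talks at KITP (2015).
\bibitem{maldacena2016} J. Maldacena and D. Stanford, Phys. Rev. D \textbf{94}, 106002 (2016).
\bibitem{chen2017} Y. Chen, H. Zhai, and P. Zhang, J. High Energy Phys. 07 (2017) 150.
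\bibitem{zhang2019} P. Zhang, Phys. Rev. B \textbf{100}, 245104 (2019).
\bibitem{sa2022} L. S\'a, P. Ribeiro, and T. Prosen, Phys. Rev. Research \textbf{4}, L022068 (2022).
\bibitem{kulkarni2022} A. Kulkarni, T. Numasawa, and S. Ryu, Phys. Rev. B \textbf{106}, 075138 (2022).
\bibitem{garcia2024} A. M. Garc\'ia-Garc\'ia, J. J. M. Verbaarschot, and J.-P. Zheng, Phys. Rev. D \textbf{110}, 086010 (2024).
\bibitem{liu2026} X. Liu, J.-P. Zheng, and A. M. Garc\'ia-Garc\'ia, \emph{Inducing, and enhancing, many-body quantum chaos by continuous monitoring}, arXiv:2602.02750.
\bibitem{zhang2026} Y. Zhang, W. Zhou, and P. Zhang, \emph{Enhancing many-body chaos via entropy injection from environment}, arXiv:2606.11784.
\bibitem{liu2026b} X. Liu and A. M. Garc\'ia-Garc\'ia, \emph{From integrability to many-body quantum chaos through a Markovian bath}, arXiv:2608.27897.
\bibitem{pelliconi2026} P. Pelliconi, B. Lapierre, and S. Ryu, \emph{Dissipation-enhanced scrambling in the SYK model coupled to a lossy cavity}, arXiv:2608.19310.
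\bibitem{zheng2026} J.-P. Zheng, X. Liu, and A. M. Garc\'ia-Garc\'ia, \emph{Non-Markovian many-body quantum chaos}, arXiv:2612.00645.
\bibitem{newburgh1951} J. D. Newburgh, Duke Math. J. \textbf{18}, 165 (1951).
\bibitem{ivanov2000} Yu. B. Ivanov, J. Knoll, and D. N. Voskresensky, Nucl. Phys. A \textbf{672}, 313 (2000).
\bibitem{diniz2011} I. Diniz, S. Portolan, R. Ferreira, J. M. G\'erard, P. Bertet, and A. Auff\`eves, Phys. Rev. A \textbf{84}, 063810 (2011).
\bibitem{kurucz2011} Z. Kurucz, J. H. Wesenberg, and K. M{\o}lmer, Phys. Rev. A \textbf{83}, 053852 (2011).
\bibitem{chen2020} X. Chen, Y. Gu, and A. Lucas, SciPost Phys. \textbf{9}, 071 (2020).
\bibitem{maldacena2015} J. Maldacena, S. H. Shenker, and D. Stanford, J. High Energy Phys. 08 (2016) 106.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
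\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
\textbf{Supplemental Material}
\end{center}

\section{Properties of the Lindblad SYK model}\label{sm:lindblad}

In this section $V=0$ and $g=x/2$. We allow $\kappa=0$ provided that $\lambda>0$. The operator $T_\lambda$ is self-adjoint and positive, so $k(\lambda)=\|T_\lambda\|$.

\emph{Solution.} Start from $x_0=e^{-\kappa|t|}$, and let $x_{i+1}$ be the response to $2^{2-q}J^2x_i^{q-1}$. Products of positive-definite functions are positive definite, so every $x_i$ is positive definite and $|x_i|\leq1$. The identity~\eqref{eq:resolvent} gives
\begin{equation}
|x_{i+1}-x_i|(t)\leq Ct\int_0^t|x_i-x_{i-1}|\,\dd t' .
\end{equation}
The iteration therefore converges on bounded intervals to a positive-definite solution of Eq.~\eqref{eq:x}. The same estimate gives uniqueness.

\emph{Monotonicity.} Let $P$ be multiplication by $|g(t)|^{q/2-1}$, and let $Q_z$ be the Fourier multiplier $F(\omega+\ii z/2)$, which is analytic for $\re z>0$. Then $k(\lambda)=(q-1)J^2\|Q_\lambda P\|^2$. An imaginary shift of $z$ conjugates $Q_z$ by a time-dependent phase, which commutes with $P$. So $\|Q_zP\|$ depends only on $\re z$, and by the three-lines theorem $\log k(\lambda)$ is convex. Since it tends to $-\infty$ as $\lambda\to\infty$, it is strictly decreasing.

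\emph{Lower bound.} Let $f=g\,e^{-\lambda|t|/2}$. Then $\hat f=\re F_\lambda=|F_\lambda|^2(\kappa+\lambda/2+s_\lambda)$, where $s_\lambda$ is the transform of $J^2g^{q-1}e^{-\lambda|t|/2}$. The Rayleigh quotient of $\hat f/|F_\lambda|$ gives
\begin{equation}
k(\lambda)\geq\frac{(q-1)E_\lambda}{E_\lambda+(2\kappa+\lambda)/4},\qquad E_\lambda=J^2\int_{-\infty}^\infty g^q\,e^{-\lambda|t|}\,\dd t .
\end{equation}
Equation~\eqref{eq:x} and $|x|\leq1$ imply $x\geq1-\kappa t-2^{1-q}J^2t^2$ for $t\geq0$. Hence $E_\lambda$ stays bounded below as $\kappa,\lambda\to0$, and $\Lambda>0$ for small $\kappa/J$ and any $q$.

For $q=4$, the condition for $k(\lambda)>1$ becomes $J^2\int_0^\infty x^4e^{-\lambda t}\dd t>2\kappa+\lambda$. Suppose that $2\kappa+\lambda\leq J/2$, and put $v=Jt/2$. For $0\leq v\leq1$ we have $xe^{-\lambda t/4}\geq1-Jt/4-J^2t^2/8=(1-v)(1+v/2)$. Therefore
\begin{equation}
J^2\int_0^\infty x^4e^{-\lambda t}\,\dd t\geq2J\int_0^1(1-v)^4(1+2v)\,\dd v=\frac{8J}{15}>\frac J2 .
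\end{equation}

\emph{Upper bound.} For $q=4$, Eq.~\eqref{eq:apriori} gives $W\leq\int g^2\dd t\leq1/4\kappa$. The Hilbert-Schmidt norm then yields $k(0)\leq3J^2\|F\|_2^2\sup W\leq3J^2/8\kappa^2$. This completes the proof of Eq.~\eqref{eq:Lbounds}.

\section{The Lyapunov exponent without monitoring}\label{sm:nomonitor}

At $\kappa=0$ we consider the thermal steady state, $a=\rho/(1+e^{-\beta_\bath\omega})$, in which $g$ decays at long times. For $\lambda>0$ the kernel $T_\lambda$ is compact, and it is the norm limit of its restrictions to bounded frequency intervals. On such an interval, conjugation by $e^{\beta_\bath\omega/2}$ is a bounded similarity transformation. It replaces $g(t)$ by $g(t-\ii\beta_\bath/2)$, whose modulus is largest at $t=0$. Using $|F_\lambda|\leq2/\lambda$, we obtain
\begin{equation}
k(\lambda)\leq\frac{4(q-1)J^2}{\lambda^2}\,g(-\ii\beta_\bath/2)^{q-2}.
\end{equation}
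With $y=\sqrt8\,T_\bath$ we have $\cosh(\beta_\bath\omega/2)\geq1+\omega^2/y^2$. Equation~\eqref{eq:imag} then gives
\begin{equation}
g(-\ii\beta_\bath/2)=\int_\omega\frac\rho{2\cosh(\beta_\bath\omega/2)}\leq\frac{y^2}2\int_\omega\frac\rho{y^2+\omega^2}\leq\frac1{2\Omega^2I(y)} .
\end{equation}
Setting $q=4$, $\Omega=V/2$ and $k(\lyap)=1$ gives Eq.~\eqref{eq:kappa0}. At $T_\bath=0$, $a$ is supported on $\omega>0$, so the imaginary shift can be taken arbitrarily large. Then $k(\lambda)=0$ for every $\lambda>0$.

\section{Monitoring rates that vanish at strong coupling}\label{sm:weak}

We prove Result~2, in units $J=1$ and with constants that do not depend on $\kappa$. If the result fails, there is a sequence $V\to\infty$, with $V^{-\alpha}\leq\kappa\to\kappa_0\in[0,1/5]$, along which $k(\lambda_V)\leq1$ at $\lambda_V=\sqrt3/8-\kappa$. Let $\lambda=\lim\lambda_V>0$, and let the starred quantities refer to $n=1/2$ and $(J_*,\kappa_*)=(\sqrt3/4,\kappa_0/2)$.

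\emph{Occupation.} In Eq.~\eqref{eq:balance} we now have $u=\kappa$, $\zeta=0$ and $\xi=b$. The collision term is non-positive, $|\ell|\leq C\log V$, and $u+s\leq C/\kappa$. Equation~\eqref{eq:cancel} gives
\begin{equation}
\|a-\check a\|_1^2\leq\frac{C\log V}{\kappa^2}\int_\omega|F|^2(b+\check b).
\end{equation}
Split the integral at $|\omega|=y=V^\epsilon$, with $0<\epsilon<1-\alpha$. By Eq.~\eqref{eq:imag}, the inner part is at most $\int_{|\omega|<y}\rho\leq2/\Omega^2I(y)\leq Cy^2/V^2$. The outer part is at most $\Omega^2\kappa^{-2}\int_{|\omega|>y}(D+\check D)$, which is $O(V^{-2})$ because $D$ falls faster than any power. Hence $\|a-\check a\|_1^2\leq CV^{2(\alpha+\epsilon-1)}\log V\to0$, and $\im g\to0$ uniformly.

\emph{Green's function.} Repeat the linear problem of Sec.~\ref{sec:green} at $z=\Omega+\nu+\ii\lambda/2$. The factor $e^{-\lambda t/2}$ now provides the integrability, and $|F_0|\leq2/\lambda$. We obtain $e^{-\lambda|t|/2}(r_0-r_*)\to0$ uniformly. Since $|r|,|r_0|\leq1$, Eq.~\eqref{eq:resolvent} gives $|r-r_0|\leq Ct\int_0^t|g-g_*|\,\dd t'$. By Gr\"onwall's inequality, $g-g_*\to0$ on bounded intervals. By dominated convergence, $re^{-\lambda_Vt/2}-r_*e^{-\lambda t/2}\to0$ in $L^2(0,\infty)$.

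\emph{Kernel.} Let $g_{\min}$ be the real function whose transform is $\min(a,\check a)$, so that $g-g_{\min}\to0$ uniformly. Replacing $g$ by $g_{\min}$ in $W$ lowers every entry of the non-negative kernel $T_{\lambda_V}$, and hence lowers its spectral radius. The new operator is self-adjoint and positive. Its norm is lowered further if we multiply $g_{\min}^2$ by a continuous cutoff $0\leq\chi(t)\leq1$ of compact support.

To this last operator the derivation of Eq.~\eqref{eq:limitT} applies, with $x^2$ replaced by $\chi x^2$ and the bound $1/\kappa$ by $2/\lambda_V$. Letting $\chi$ increase to one afterwards, we find $\liminf k(\lambda_V)\geq k_*(\lambda)$. But $2\kappa_*+\lambda=J_*/2$, so $k_*(\lambda)>1$ by Eq.~\eqref{eq:Lbounds}. This contradiction proves Result~2.

\section{Existence of steady states}\label{sm:existence}

Fix $\kappa>0$. For a continuous, positive-definite, square-integrable function $f$, let $\Psi(f)$ be the function whose transform is $|F|^2\sigma$, with $J^2g^{q-1}$ replaced by $f$ in both $s$ and $M_\sys$. A steady state is a solution of $g=\Psi(J^2g^{q-1})$. For two inputs $f_1$ and $f_2$,
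\begin{equation}
a_1-a_2=(|F_1|\sigma_1+|F_2|\sigma_2)(|F_1|-|F_2|)+|F_1||F_2|(\sigma_1-\sigma_2).
\end{equation}
We have $|F_i|\sigma_i\leq2$, $|F_1-F_2|\leq\kappa^{-2}|\cM_1-\cM_2|$ and $\|\cM_1-\cM_2\|_2\leq\sqrt2\,\|f_1-f_2\|_2$. Therefore
\begin{equation}\label{eq:lip}
\|\Psi(f_1)-\Psi(f_2)\|_2\leq7\kappa^{-2}\|f_1-f_2\|_2 .
\end{equation}

\emph{Regularized equation.} Let $\mathcal C$ be the set of positive-definite functions with $g(0)=1/2$ and $1-2\re g(t)\leq\kappa|t|+(J^2+\Omega^2)t^2/2$. This set is convex. It is also equicontinuous, because $|g(t+t')-g(t)|^2\leq\frac12-\re g(t')$, and so it is compact for uniform convergence on bounded intervals. For $\varepsilon>0$ the map $g\mapsto\Psi(J^2e^{-\varepsilon|t|}g^{q-1})$ sends $\mathcal C$ into itself, by $\dot r=-\kappa r-M*r$. It is continuous by Eq.~\eqref{eq:lip} and equicontinuity. The Schauder-Tychonoff theorem gives a fixed point $g_\varepsilon$.

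The arguments of Secs.~\ref{sec:occupation} and~\ref{sec:green} apply to $g_\varepsilon$ along any sequence with $V\to\infty$ and $\varepsilon\to0$, with two changes.

(i) In Eq.~\eqref{eq:Pi}, $2\pi\delta(\omega)$ becomes the even function $2\varepsilon/(\varepsilon^2+\omega^2)$. A configuration with all $\omega_i\in\cP$ and $\sum_i\sgn\omega_i\neq0$ has $|\sum_i\omega_i|\geq\Omega$. Such configurations add a mass of only $O(\varepsilon/\Omega^2)$.

(ii) The difference $M_\sys-M_*$ acquires a term $(e^{-\varepsilon t}-1)M_*$, which is $o(1)$ in $L^2$.

Thus $g_\varepsilon-g_*\to0$ uniformly along every such sequence. Since $|g_*|\leq|x|/2$ and $x$ decays, for each $\theta>0$ there are $V_1$, $\varepsilon_1$ and $t_1$ such that $|g_\varepsilon(t)|\leq\theta$ whenever $V>V_1$, $\varepsilon<\varepsilon_1$ and $|t|>t_1$. Choose $\theta$ so that $7(q-1)J^2\theta^{q-2}/\kappa^2\leq1/2$.

\emph{Removal of the regulator.} Fix $V>V_1$. Along a subsequence $\varepsilon\to0$, the functions $g_\varepsilon$ converge to some $g\in\mathcal C$, uniformly on bounded intervals and weakly in $L^2$. Put $g'=\Psi(J^2g^{q-1})$. Applying Eq.~\eqref{eq:lip} and splitting the time integral at $|t|=t_1$ gives
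\begin{equation}
\|g_\varepsilon-g'\|_2\leq\tfrac12\|g_\varepsilon-g\|_2+o(1).
\end{equation}
On the other hand, weak convergence gives $\|g_\varepsilon-g'\|_2^2=\|g_\varepsilon-g\|_2^2+\|g-g'\|_2^2+o(1)$. The two relations are compatible only if $g=g'$. Hence $g$ is a steady state, which completes the proof of Result~1.

\end{document}
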